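\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{q}{Question}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Smallest and largest polygons through random points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the simple polygons whose vertex set is a given set of $n$
uniform random points in the unit square. We show that there is a constant
$0<\alpha\le 4/9$ such that the smallest area of such a polygon converges in
probability to $\alpha$, and the largest to $1-\alpha$. Both optima are
attained to within a factor $1+o(1)$ by an algorithm that runs in time
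$O(n\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Beardwood, Halton and Hammersley \cite{BHH} proved that the shortest tour
through $n$ uniform random points in the unit square has length asymptotic
to $\beta\sqrt n$, for an absolute constant $\beta$ (see also Steele
\cite{S}). Karp \cite{Karp} showed that a tour of asymptotically this length
can be found in polynomial time. A shortest tour does not cross itself, so
these results concern the least \emph{perimeter} of a simple polygon through
the points.

Here we answer the same two questions for the \emph{area}. A
\emph{polygonization} of a finite set $S\subset\mathbb R^2$ is a simple
polygon whose vertex set is exactly $S$. We write $A^-(S)$ and $A^+(S)$ for
the smallest and largest areas of a polygonization of $S$, and $\cX_n$ for a
set of $n$ independent uniform points in $[0,1]^2$.

Fekete \cite{F} proved that computing $A^-$ or $A^+$ is NP-hard. He also gave
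a $\frac12$-approximation for $A^+$, while for $A^-$ the survey of Demaine,
Fekete, Keldenich, Krupke and Mitchell \cite{DFKKM} records that no constant
factor approximation is known. The two problems were the subject of the 2019
Computational Geometry Challenge, in which $\cX_n$ was one of the benchmarks.
The earlier work that we know of on $A^\pm(\cX_n)$ is experimental. The exact
methods of \cite{FHKPS} reach about 25 points. On uniform instances of at
least 100 points, the heuristics of Crombez, da Fonseca and Gerard \cite{CFG}
found small polygons covering between $0.110$ and $0.135$ of the convex hull,
and large ones covering between $0.871$ and $0.924$.

These figures leave open whether the true optima converge, whether the
minimum in fact tends to zero, and whether the apparent symmetry about
$\frac12$ is real. Our first result settles all three points.

\begin{theorem}\label{t.limit}
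There is a constant $\alpha$ with $0<\alpha\le\frac49$ such that
\[
A^-(\cX_n)\to\alpha\qquad\text{and}\qquad A^+(\cX_n)\to1-\alpha
\qquad\text{in probability.}
\]
\end{theorem}

We also obtain the analogue of Karp's theorem. Running times count
arithmetic operations and comparisons on real numbers.

\begin{theorem}\label{t.alg}
For each fixed $\lambda\in[0,1]$ there is a deterministic algorithm, running
in time $O(n\log n)$, that finds a polygonization of $\cX_n$ whose area
converges in probability to $(1-\lambda)\alpha+\lambda(1-\alpha)$.
\end{theorem}

Since $\alpha>0$, the cases $\lambda=0$ and $\lambda=1$ give polygons that are
a.a.s.\footnote{We write a.a.s.\ (\emph{asymptotically almost surely}) for
``with probability tending to 1''.} within a factor $1+o(1)$ of the minimum
and the maximum. This settles the approximability of both problems on
uniform random inputs; we prove nothing about the worst case. Letting
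$\lambda$ range over a fine finite grid gives:

\begin{corollary}
The set of areas of polygonizations of $\cX_n$ converges in probability, in
the Hausdorff metric, to the interval $[\alpha,1-\alpha]$.
\end{corollary}

As in \cite{BHH,Karp,S}, we solve small instances optimally and patch the
solutions together. Two features of the area get in the way. First, long
edges cost nothing, and $\cX_n$ spans many triangles of area far below $1/n$.
So even the bound $\alpha>0$ has to use the absence of crossings.

Second, a simple polygon is hard to modify locally (see Damian, Flatland,
O'Rourke and Ramaswami \cite{DFOR}). A new point may see no edge of the
polygon in full, and we have no useful bound on the effect of adding or
deleting even one point. We therefore define $\alpha$ in terms of paths across
a strip, which are easy to patch. The main work is to show that polygons do
no better than paths. To open an arbitrary polygon into a path we ask for a
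further random point in a sliver of area $\Theta(1/n)$, at unit intensity.
For any one polygon this is unlikely. But a window of $n$ points sliding
along the strip offers $\Theta(n)$ polygons, and we show that their slivers
hardly overlap, however the polygons are chosen.

\section{Crossing a strip}\label{s.strip}

We write $z=(x_z,y_z)$ for a point and $|R|$ for the area of a region.
Whenever a height $\eta$ has been fixed, a point is \emph{low} if $y\le\eta$
and \emph{high} otherwise. Our point sets are almost surely in general
position, and we assume this throughout. This means that abscissas are
distinct, no three points are collinear, no point has height $0$, $\eta$ or
$1$, and no line through two of the points contains $(x_z,\eta)$ for a point
$z$ of the set. Paths have straight edges.

We begin with a folklore fact.

\begin{lemma}\label{l.fan}
Let $s\ne t$ be vertices of the convex hull of a set $S$ of $m$ points. Then
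there is a simple path from $s$ to $t$ with vertex set $S$, and it can be
found in time $O(m\log m)$.
\end{lemma}

\begin{proof}
Choose non-parallel supporting lines that touch the hull only at $s$ and only
at $t$, respectively, and let $o$ be their intersection. Then $S$ lies in a
wedge with apex $o$ and angle less than $\pi$, with $s$ on one bounding ray
and $t$ on the other. Visit the points in angular order about $o$, breaking
ties by distance from $o$.
\end{proof}

Let $\Pi$ be a Poisson process of intensity 1 on $\mathbb R\times[0,1]$. Let
$z_i=(x_i,y_i)$, $i\ge1$, be its points of positive abscissa, from left to
right. For $i<j$, a \emph{traversal} from $z_i$ to $z_j$ is a simple path
from $z_i$ to $z_j$ with vertex set $\{z_i,\dots,z_j\}$. Its \emph{width} is
$x_j-x_i$. It cuts the slab $[x_i,x_j]\times[0,1]$ into an upper and a lower
part, and we call the area of the latter its \emph{lower area}.

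Let $F^-(i,j)$ and $F^+(i,j)$ be the smallest and largest lower areas of a
traversal from $z_i$ to $z_j$, and put $F^\pm(i,i)=0$. Traversals of adjacent
slabs can be concatenated, so
\begin{equation}\label{e.sub}
F^-(i,k)\le F^-(i,j)+F^-(j,k)\qquad(i\le j\le k).
\end{equation}
The array $F^-$ is a stationary function of the i.i.d.\ sequence
$(x_{i+1}-x_i,y_i)$, and $0\le F^-(i,j)\le x_j-x_i$. Kingman's subadditive
ergodic theorem \cite{King} therefore gives a constant $\alpha$ such that
\begin{equation}\label{e.alpha}
\frac{\E F^-(1,k+1)}k\to\alpha
\qquad\text{and}\qquad
\frac{F^-(1,k+1)}k\to\alpha\quad\text{a.s.}
\end{equation}
This is the constant of Theorem \ref{t.limit}. The reflection $y\mapsto1-y$
shows that
\begin{equation}\label{e.reflect}
\bigl(x_j-x_i-F^+(i,j)\bigr)_{i\le j}\ \overset{d}{=}\
\bigl(F^-(i,j)\bigr)_{i\le j},
\quad\text{jointly with }(x_i)_{i\ge1}.
\end{equation}

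Next we note that no traversal does much better than $\alpha$, even if its
ends are chosen after looking at $\Pi$.

\begin{lemma}\label{l.uniform}
Fix $\delta>0$. A.a.s.\ as $n\to\infty$, every traversal contained in
$[0,5n]\times[0,1]$ has lower area between $\alpha w-\delta n$ and
$(1-\alpha)w+\delta n$, where $w$ is its width.
\end{lemma}

\begin{proof}
Let $m=6n$, so that a.a.s.\ $x_m>5n$. By the strong law and \eqref{e.alpha},
\[
\max_{i\le m}|x_i-i|=o(n)\qquad\text{and}\qquad
\max_{i\le m}|F^-(1,i)-\alpha i|=o(n)\qquad\text{a.s.}
\]
Up to translation, the law of $\{z_1,\dots,z_m\}$ is invariant under
$x\mapsto-x$. So a.a.s.\ we also have
$\max_{j\le m}|F^-(j,m)-\alpha(m-j)|=o(n)$. Now \eqref{e.sub} gives that
a.a.s., uniformly in $i<j\le m$,
\[
F^-(i,j)\ge F^-(1,m)-F^-(1,i)-F^-(j,m)\ge\alpha(x_j-x_i)-o(n).
\]
The bound on $F^+$ follows from \eqref{e.reflect}.
\end{proof}

\section{Bounding the area of a polygon}\label{s.bound}

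The main aim of this section is the following half of Theorem \ref{t.limit}.

\begin{theorem}\label{t.outer}
For every $\e>0$, a.a.s.\ every polygonization of $\cX_n$ has area in
$[\alpha-2\e,\,1-\alpha+2\e]$.
\end{theorem}

We prove it in Sections \ref{s.window}--\ref{s.second}. Before that we give
the two estimates that will place $\alpha$ in $(0,\frac49]$.

\subsection{Two crude bounds}

We use the theorem of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{ACNS}:
there is an absolute constant $C\ge1$ such that any $n$ points in the plane
are the vertex set of at most $C^n$ crossing-free straight-line graphs.

\begin{lemma}\label{l.positive}
Let $a=(4C)^{-70}$. Then $\Pr(A^-(\cX_n)\le a)\le2^{-n}$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that some polygonization has area at most $a$, and cut it by
diagonals into $n-2$ triangles. At least half of them have area at most
$2a/(n-2)\le3a/n$. In each of these, call a longest side the \emph{base} and
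the opposite vertex the \emph{apex}. The angle at the apex is at least
$\pi/3$, so a point is the apex of at most six triangles. Hence there are at
least $(n-2)/12$ distinct apexes. Keep one triangle for each of them.

Form a graph on the apexes by joining each one to those ends of its base that
are also apexes. Any $k$ vertices span at most $2k$ edges, so this graph is
5-colorable. For large $n$ it thus has an independent set $I$ of size
$m=\lceil n/70\rceil$. The bases belonging to $I$ form a crossing-free graph
$G$ on $\cX_n\setminus I$, with at most $m$ edges.

Consider an apex whose base has length $l$. As the base is a longest side,
the apex projects orthogonally onto it, and its distance from the base is at
most $6a/(nl)$. So the apex lies in a rectangle of area $12a/n$ that is
determined by the base. Consequently $I$ lies in a region of area at most
$12am/n\le a$ that is determined by $G$.

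There are at most $2^n$ choices for the indices of the points of $I$. Given
the positions of the other points, there are at most $C^n$ choices for $G$,
and the points of $I$ are still independent and uniform. The probability in
question is therefore at most $(2C)^na^m\le2^{-n}$.
\end{proof}

\begin{lemma}\label{l.star}
$\E A^-(\cX_n)\le\frac49+o(1)$.
\end{lemma}

\begin{proof}
Let $c$ be the center of the square. A uniform point can be written as
$c+r(b-c)$, where $b$ is uniform on the perimeter, $r$ has density $2r$ on
$[0,1]$, and the two are independent. Number the points cyclically in the
order of the $b_i$. A.a.s.\ all angles between consecutive $b_i$, seen from
$c$, are less than $\pi$. In that case this order gives a polygonization of
area $\sum_ir_ir_{i+1}|T_i|$, where $T_i$ is the triangle $cb_ib_{i+1}$. The
$T_i$ have total area at most 1, and given the $b_i$, each product
$r_ir_{i+1}$ has mean $(2/3)^2$.
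\end{proof}

\subsection{Sliding a window}\label{s.window}

Suppose that Theorem \ref{t.outer} fails for some $\e>0$. Then there are
$p>0$ and infinitely many $n$ such that, with probability at least $p$, the
set $\cX_n$ has a polygonization with area outside
$[\alpha-2\e,1-\alpha+2\e]$. For the rest of Section \ref{s.bound}, $n$ tends
to infinity through these values, and
\[
\eta=\min\{p,\e\}/20
\]
is the height that separates low from high points. Implied constants may
depend on $\eta$. We will contradict Lemma \ref{l.uniform}.

For a location $v\in\mathbb R\times(\eta,1]$, the \emph{window} $W(v)$
consists of $v$ and the last $n-1$ high points of $\Pi$ to the left of $v$.
Let $s=s(v)$ be the point of $\Pi$ that immediately precedes the leftmost
point of $W(v)$. We call $v$ \emph{eligible} if the following hold.
\begin{enumerate}[(A)]
\item $W(v)$ has a polygonization with area outside
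$[(\alpha-\e)n,(1-\alpha+\e)n]$.
\item $3\eta<y_v<1-3\eta$, and $x_v-x_u\ge\eta$ for all
$u\in W(v)\setminus\{v\}$.
\item For all $u,r\in W(v)$ with $x_u<x_r<x_v$, the vertical distance from
$r$ to the line $uv$ exceeds $\dfrac{\eta}{n(x_v-x_u)}$.
\item $|x_v-x_s-n|\le2\eta n$.
\item $s$ is low.
\end{enumerate}
Low locations are never eligible. Note that eligibility depends only on $v$
and on the points of $\Pi$ strictly to its left.

\begin{lemma}\label{l.eligible}
If $x_v$ is fixed and $y_v$ is uniform in $[0,1]$, independently of $\Pi$,
then for large $n$ the location $v$ is eligible with probability at least
$\eta p/3$.
\end{lemma}

\begin{proof}
Condition on $y_v>\eta$. The heights in $W(v)$ are then independent and
uniform in $(\eta,1]$, and the horizontal gaps are independent exponentials of
rate $1-\eta$. Add one more independent gap of this kind at each end. This
places $W(v)$ in a rectangle whose area is a.a.s.\ $(1+o(1))n$, and scaling
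the rectangle to the unit square turns $W(v)$ into a copy of $\cX_n$. So (A)
has probability at least $p-o(1)$.

Condition (B) fails with probability at most $5\eta/(1-\eta)+\eta\le7\eta$.

For (C), let $u$ be the $k$th point of $W(v)$ to the left of $v$, where
$k\ge2$. There are $k-1$ choices for $r$, and the height of each is independent
of the abscissas and of $y_u,y_v$. Also $x_v-x_u$ has a gamma distribution,
with $\E[1/(x_v-x_u)]=(1-\eta)/(k-1)$. So (C) fails with probability at most
\[
\sum_{k=2}^{n-1}(k-1)\cdot\frac{2\eta}{n(1-\eta)}\cdot\frac{1-\eta}{k-1}
\le2\eta .
\]

Condition (D) holds a.a.s., since $(x_v-x_s)/n\to1/(1-\eta)$ in probability.
Finally, expose $\Pi$ leftwards from $v$, one point at a time. This shows that
$y_s$ is uniform in $[0,1]$ and independent of $W(v)$ and $x_s$. Removing the
conditioning, we find that $v$ is eligible with probability at least
$(1-\eta)\eta(p-9\eta-o(1))\ge\eta p/3$.
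\end{proof}

For eligible $v$, let $P(v)$ be the first polygonization satisfying (A), in
some fixed order of the permutations of the window. Since $v$ is its
rightmost vertex, both edges at $v$ go to the left. Let $uv$ be the one that
is higher near $v$, and let $L_v$ be the line through it. We identify
non-vertical lines with affine functions of $x$. Put
\[
\ell=\ell(v)=\frac{\eta(x_v-x_u)}3,\qquad
h=h(v)=\frac{\eta}{n(x_v-x_u)},\qquad \kappa=\frac{\eta^2}3.
\]
By (B) and (D) we have $\eta\le x_v-x_u\le2n$, and so
\begin{equation}\label{e.sizes}
\ell h=\frac\kappa n,\qquad \eta^2\le3\ell\le2\eta n,\qquad
\frac{\eta}{2n^2}\le h\le\frac1n .
\end{equation}
The slope of $L_v$ is at most $1/(x_v-x_u)$ in absolute value. So (B) gives
\begin{equation}\label{e.height}
2\eta<L_v(x)<1-2\eta\qquad\text{for }x_v\le x\le x_v+3\ell.
\end{equation}
We define three disjoint regions of the strip, all to the right of $v$:
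\begin{align*}
R_1(v)&=(x_v,\,x_v+\ell)\times[0,\eta],\\
R_2(v)&=\{(x,y):\ x_v+\ell<x<x_v+2\ell,\ \ 0<y-L_v(x)<h\},\\
R_3(v)&=(x_v+2\ell,\,x_v+3\ell)\times[1-\eta,1].
\end{align*}
The \emph{sliver} $R_2(v)$ has area exactly $\kappa/n$. The other two regions
have area at least $\eta^3/3$.

Let $V$ be the set of eligible points $v\in\Pi$ with $3n\le x_v\le4n$. We call
$v\in V$ \emph{open} if each of its three regions contains a point of $\Pi$.

\subsection{Opening a polygon into a path}

\begin{lemma}\label{l.open}
Let $n$ be large and let $v\in V$ be open. Then there is a traversal in
$[0,5n]\times[0,1]$ whose width is within $4\eta n$ of $n$, and whose lower
area is within $5\eta n$ of $|P(v)|$.
\end{lemma}

\begin{proof}
Write $P=P(v)$, and choose points $b\in R_1(v)$, $q\in R_2(v)$ and
$t\in R_3(v)$ of $\Pi$. The traversal will start at $s$, pass under the window
to $b$, and climb to $v$. It will then follow the boundary of $P$ the long way
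round to $u$, take the edge $uq$, and finish at $t$.

\smallskip\noindent\textbf{Step 1: the edge $uq$.}
We claim that the segment $uq$ meets the boundary of $P$ only at $u$. Let
$\Delta$ be the closed triangle $uvq$. It lies between $L_v$ and $L_v+h$, so by
(C) it contains no point of $W(v)$ other than $u$ and $v$. Suppose that an edge
$g$ of $P$ meets $uq$ at a point other than $u$. By general position, $g$ is
not incident with $u$, and it crosses into $\Delta$. It cannot leave through
the interior of the side $uv$, since $P$ is simple. The side $vq$ meets the
half-plane $x\le x_v$, which contains $P$, only at $v$. So $g$ ends at $v$ and
lies above $uv$ there. This contradicts the choice of $u$.

\smallskip\noindent\textbf{Step 2: the remaining points.}
Let $L$ be the line $uq$. On $[x_v,x_t]$ we have $0<L-L_v\le2h<\eta$. So $v$ is
strictly below $L$, and \eqref{e.height} gives $\eta<L<1-\eta$ on this
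interval. Let $M$ be the line through $(x_v,\eta)$ and $b$; it has negative
slope. Among the points of $\Pi$ with $x_s\le x\le x_t$, let
\begin{align*}
S_1&=\{\text{low points on or below }M\},\\
S_2&=\{\text{points with }x\ge x_v,\text{ on or above }M
       \text{ and strictly below }L\},\\
S_3&=\{\text{points with }x>x_v,\text{ on or above }L\}.
\end{align*}
Together with $W(v)$, these sets contain every point of the slab. Indeed,
to the left of $v$ the high points belong to $W(v)$, by (E), and the low points
are below $M$. To the right of $v$, every point below $M$ is low.

Now $s$ is the leftmost point of $S_1$, $v$ is the leftmost point of $S_2$, and
$t$ is the rightmost point of $S_3$. The line $M$ supports both $S_1$ and $S_2$
at $b$ alone, and $L$ supports $S_3$ at $q$ alone. So Lemma \ref{l.fan} gives
simple paths from $s$ to $b$ through $S_1$, from $b$ to $v$ through $S_2$, and
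from $q$ to $t$ through $S_3$. Let $\gamma$ be the union of these paths, the
boundary of $P$ without the edge $uv$, and the edge $uq$.

To see that $\gamma$ is simple, let $K_i$ be the convex hull of $S_i$. The set
$K_1$ is low, while $P$, $uq$ and $K_3$ are high, and $K_1\cap K_2=\{b\}$. The
set $K_2$ is strictly below $L$, so it misses $uq$ and $K_3$, and it meets $P$
only at $v$. The set $K_3$ misses $P$ and meets $uq$ only at $q$. With Step 1,
this shows that $\gamma$ is a traversal from $s$ to $t$. Its position and width
are as claimed, by (D) and \eqref{e.sizes}.

\smallskip\noindent\textbf{Step 3: the area.}
Let $Q=(x_s,x_v)\times(\eta,1)$. Almost every point of $Q$ is in the lower part
of the slab if and only if the upward vertical ray from it crosses $\gamma$ an
odd number of times. Within $Q$, the path $\gamma$ is the boundary of $P$ with
$uv$ replaced by a part of $uq$. So within $Q$ the lower part agrees with $P$
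almost everywhere outside $\Delta\cap Q$, which has area at most
$h(x_v-x_u)=\eta/n$. The rest of the slab has area at most
$\eta(x_v-x_s)+3\ell\le4\eta n$.
\end{proof}

\subsection{Finding an open window}\label{s.second}

\begin{lemma}\label{l.exists}
There is a constant $c>0$ such that for large $n$, with probability at least
$c$, some $v\in V$ is open.
\end{lemma}

\begin{proof}
We use the Mecke equation \cite[Theorem 4.1]{LP}, which states that
\[
\E\sum_{z\in\Pi}f(z,\Pi)=\int\E f(z,\Pi\cup\{z\})\,dz
\]
for measurable $f\ge0$. In particular, if $H(z)\ge0$ depends only on $z$ and
the points of $\Pi$ strictly to the left of $z$, then
\begin{equation}\label{e.mecke}
\E\sum_{z\in\Pi}H(z)=\E\int H(z)\,dz .
\end{equation}

Let $N$ be the number of pairs $(v,q)$ with $v\in V$ and $q\in\Pi\cap R_2(v)$.
Let $N'\le N$ count those pairs in which $v$ is open. The three regions of $v$
are determined by $v$ and the process to its left, and they lie to its right.
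So the Mecke equation and Lemma \ref{l.eligible} give
\begin{equation}\label{e.first}
\E N'\ge n\cdot\frac{\eta p}3\cdot\frac\kappa n\cdot
\bigl(1-e^{-\eta^3/3}\bigr)^2,
\end{equation}
which is a positive constant. Since $\Pr(N'>0)\ge(\E N')^2/\E N^2$, it is
enough to show that $\E N^2=O(1)$.

Let $H(z)$ be the number of $v\in V$ with $z\in R_2(v)$. This depends only on
$z$ and the points strictly to its left, and $N=\sum_{z\in\Pi}H(z)$. Put
$\Lambda=\int H$. This is $\kappa/n$ times the size of $V$, and that size is at
most a Poisson variable of mean $n$. So $\E\Lambda\le\kappa$ and
$\E\Lambda^2\le2\kappa^2$. Now write
\[
N^2=\sum_{z\in\Pi}H(z)\Bigl(H(z)+2\sum_{z'\in\Pi:\ x_{z'}<x_z}H(z')\Bigr).
\]
Applying \eqref{e.mecke}, and then bounding the inner sum by $N$, we get
\[
\E N^2\le\E\int H^2+2\E(N\Lambda)\le\E\int H^2+\tfrac12\E N^2+2\E\Lambda^2 .
\]
Here $\E N^2$ is finite, because $N$ is at most the square of the number of
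points in $[0,5n]\times[0,1]$. Also
\[
\int H^2=\Lambda+2\sum_{v,v'\in V:\ x_v<x_{v'}}|R_2(v)\cap R_2(v')| .
\]
The lemma thus follows from the estimate
\begin{equation}\label{e.overlap}
\E\sum_{v,v'\in V:\ x_v<x_{v'}}|R_2(v)\cap R_2(v')|
=O\Bigl(\frac{\log n}n\Bigr).
\end{equation}

\smallskip\noindent\textbf{Proof of \eqref{e.overlap}:}
Let $\ell,h$ be the parameters of $v$, and $\ell',h'$ those of $v'$. The slivers
are disjoint unless $x_{v'}<x_v+2\ell$. Let $d=|y_{v'}-L_v(x_{v'})|$. We claim
that
\begin{equation}\label{e.pair}
|R_2(v)\cap R_2(v')|\le\frac\kappa n\min\Bigl\{1,\frac{8h}d\Bigr\}.
\end{equation}
Each sliver has area $\kappa/n$, so we may assume that $d\ge2h$.

Write points to the right of $v'$ as $v'+(\tau,\mu\tau)$, so that the area
element is $\tau\,d\tau\,d\mu$. On $R_2(v')$ we have $\ell'<\tau<2\ell'$, and
$\mu$ is confined to an interval of length $h'/\ell'$. For fixed $\mu$, the
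quantity $y-L_v(x)$ is an affine function of $\tau$ with absolute value $d$ at
$\tau=0$. If it takes a value in $(0,h)$ for some $0<\tau<2\ell'$, then its
slope is at least $(d-h)/(2\ell')\ge d/(4\ell')$ in absolute value. It then
lies in $(0,h)$ only on an interval of length at most $4\ell'h/d$. Hence the
intersection has area at most
\[
\frac{h'}{\ell'}\cdot2\ell'\cdot\frac{4\ell'h}d=\frac\kappa n\cdot\frac{8h}d,
\]
which proves \eqref{e.pair}.

The right side of \eqref{e.pair} depends on $v'$ only through its position, and
not on the polygon $P(v')$. So we may sum it over all $v'\in\Pi$ with
$x_v<x_{v'}<x_v+2\ell$, and use \eqref{e.mecke} to replace this sum by an
integral. By \eqref{e.sizes}, each $v\in V$ then contributes at most
\[
\frac\kappa n\cdot2\ell\cdot2\int_0^1\min\Bigl\{1,\frac{8h}\xi\Bigr\}\,d\xi
=O\Bigl(\frac{\ell h\log(1/h)}n\Bigr)=O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
The expected size of $V$ is at most $n$, and \eqref{e.overlap} follows.
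\end{proof}

\begin{proof}[Proof of Theorem \ref{t.outer}]
By Lemma \ref{l.exists}, for large $n$ there is positive probability that some
$v\in V$ is open and that the conclusion of Lemma \ref{l.uniform} holds with
$\delta=\eta$. The traversal from Lemma \ref{l.open} then has lower area in
$[(\alpha-5\eta)n,(1-\alpha+5\eta)n]$. So
\[
(\alpha-10\eta)n\le|P(v)|\le(1-\alpha+10\eta)n .
\]
Since $10\eta<\e$, this contradicts the choice of $P(v)$.
\end{proof}

\section{An algorithm}\label{s.alg}

It remains to construct polygons that attain the bounds of Theorem
\ref{t.outer}. Closing a path into a polygon only requires some low points at
the two ends.

\begin{lemma}\label{l.close}
Fix $\eta\in(0,1)$ and a set $S$ of $n$ points in $[0,1]^2$. Let $z,z'\in S$ be
high and $b,b'\in S$ be low, with $x_b<x_z<x_{z'}<x_{b'}$. Let
$Q=[x_z,x_{z'}]\times[\eta,1]$, and let $\gamma$ be a simple path from $z$ to
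$z'$ with vertex set $S\cap Q$. Then in time $O(n\log n)$ we can extend $\gamma$
to a polygonization of $S$, whose area is within $1-|Q|$ of the area of the
part of $Q$ below $\gamma$.
\end{lemma}

\begin{proof}
Let $M$ be the line through $b$ and $(x_z,\eta)$, which has positive slope. Let
$M'$ be the line through $b'$ and $(x_{z'},\eta)$, which has negative slope.
Every point of $S\setminus Q$ belongs to one of the following subsets of $S$:
\begin{align*}
S_1&=\{\text{points with }x\ge x_{z'},\text{ on or above }M'\},\\
S_2&=\{\text{low points on or below both }M\text{ and }M'\},\\
S_3&=\{\text{points with }x\le x_z,\text{ on or above }M\}.
\end{align*}
The convex hulls of $S\cap Q$, $S_1$, $S_2$, $S_3$ meet, in cyclic order, at
their vertices $z',b',b,z$, and are otherwise disjoint. So three applications
of Lemma \ref{l.fan} close $\gamma$ into a simple polygon. No new edge enters
the interior of $Q$. Counting crossings with upward vertical rays shows that,
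within $Q$, the polygon is the part below $\gamma$.
\end{proof}

We now use Karp's partitioning scheme \cite{Karp}. Because ratios of areas are
invariant under affine maps, the cells can be thin vertical slabs. For large
$n$, put
\[
\eta=n^{-1/2},\qquad r=\lceil n^{3/4}\rceil,\qquad
k=\bigl\lceil\sqrt{\log\log n}\,\bigr\rceil .
\]
\begin{enumerate}[(1)]
\item Sort the high points from left to right as $w_1,\dots,w_{n'}$. Let
$m=\lfloor(n'-2r)/k\rfloor$, $z=w_r$ and $z'=w_{r+mk}$.
\item For $j=1,\dots,m$, list all simple paths from $w_{r+(j-1)k}$ to $w_{r+jk}$
through the $k-1$ high points between them. Keep one with the largest area
below it if $j\le\lambda m$, and one with the smallest area below it otherwise.
\item Concatenate these paths into a path $\gamma$ from $z$ to $z'$, and close
it by Lemma \ref{l.close}.
\end{enumerate}
If $m<1$, or if the low points $b,b'$ required in (3) do not exist, we output
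the polygonization obtained by sorting the points by angle about the leftmost
one.

\begin{proof}[Proof of Theorem \ref{t.alg}]
Each slab in (2) takes time $O(k!\,k^2)=O(\log n)$, so the total running time
is $O(n\log n)$.

A.a.s.\ $n'=(1-o(1))n$. Condition on such a value of $n'$. In the notation of
Section \ref{s.strip}, the points $w_i$ are jointly distributed as
\[
\bigl(x_i/x_{n'+1},\ \eta+(1-\eta)y_i\bigr),\qquad i=1,\dots,n' .
\]
So a.a.s.\ both $x_z$ and $1-x_{z'}$ are $(1+o(1))n^{-1/4}$, and $|Q|=1-o(1)$.

The area of the part of $Q$ below $\gamma$ is distributed as
$(1-\eta)/x_{n'+1}$ times a sum of $m$ independent variables. Of these,
$\lfloor\lambda m\rfloor$ are copies of $F^+(1,k+1)$ and the rest are copies of
$F^-(1,k+1)$. As $k\to\infty$, \eqref{e.alpha} and \eqref{e.reflect} show that
the sum has mean
\[
\bigl((1-\lambda)\alpha+\lambda(1-\alpha)+o(1)\bigr)n .
\]
Its variance is at most $m\E(x_{k+1}-x_1)^2=O(nk)$. Since
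$x_{n'+1}/n\to1$ in probability, Chebyshev's inequality shows that the area
below $\gamma$ has the required limit.

Finally, without the conditioning, a given rectangle of width
$\frac12n^{-1/4}$ and height $\eta$ in the square misses $\cX_n$ with
probability at most $\exp(-\frac12n^{1/4})$. Applying this in the two bottom
corners, we see that $b$ and $b'$ exist a.a.s. Lemma \ref{l.close} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.limit}]
The two limits follow from Theorem \ref{t.outer} together with Theorem
\ref{t.alg} for $\lambda=0$ and $\lambda=1$. Lemma \ref{l.positive} then gives
$\alpha>0$. Lemma \ref{l.star} and bounded convergence give
$\alpha\le\frac49$.
\end{proof}

\section{Further questions}

Our bounds on $\alpha$ are far apart, and the lower one is minute. The
experiments in \cite{CFG} suggest that the upper bound $\frac49$ is also far
from the truth.

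\begin{q}
What is the value of $\alpha$? Is it at least $\frac1{10}$?
\end{q}

The theorem of \cite{BHH} gives almost sure convergence, whereas we have proved
convergence only in probability. What is missing is a summable bound on the
failure probability in Theorem \ref{t.outer}.

\begin{q}
Is $\Pr(A^-(\cX_n)\le\alpha-\e)$ exponentially small in $n$? What is the order
of the variance of $A^-(\cX_n)$?
\end{q}

By affine invariance, our results hold in every parallelogram. The argument of
Section \ref{s.window} uses the fact that a window of $n$ consecutive points is
again a uniform sample from a parallelogram. On the other hand, the limit does
not depend on the number of points per unit area, which suggests that the
distribution should not matter either.

\begin{q}
For $n$ independent points with a continuous positive density on a convex body
$K$, do the smallest and largest areas converge to $\alpha|K|$ and
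$(1-\alpha)|K|$?
\end{q}

\begin{thebibliography}{99}

\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. M. Newborn and E. Szemer\'edi,
Crossing-free subgraphs, \emph{Annals of Discrete Mathematics} 12 (1982) 9--12.

\bibitem{BHH} J. Beardwood, J. H. Halton and J. M. Hammersley, The shortest path
through many points, \emph{Proceedings of the Cambridge Philosophical Society}
55 (1959) 299--327.

\bibitem{CFG} L. Crombez, G. D. da Fonseca and Y. Gerard, Greedy and local
search heuristics to build area-optimal polygons, arXiv:2106.14728.

\bibitem{DFOR} M. Damian, R. Flatland, J. O'Rourke and S. Ramaswami, Connecting
polygonizations via stretches and twangs, arXiv:0709.1942.

\bibitem{DFKKM} E. D. Demaine, S. P. Fekete, P. Keldenich, D. Krupke and
J. S. B. Mitchell, Area-optimal simple polygonalizations: the CG Challenge 2019,
arXiv:2111.07304.

\bibitem{F} S. P. Fekete, On simple polygonalizations with optimal area,
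\emph{Discrete and Computational Geometry} 23 (2000) 73--110.

\bibitem{FHKPS} S. P. Fekete, A. Haas, P. Keldenich, M. Perk and A. Schmidt,
Computing area-optimal simple polygonizations, arXiv:2111.05386.

\bibitem{Karp} R. M. Karp, Probabilistic analysis of partitioning algorithms for
the traveling-salesman problem in the plane, \emph{Mathematics of Operations
Research} 2 (1977) 209--224.

\bibitem{King} J. F. C. Kingman, The ergodic theory of subadditive stochastic
processes, \emph{Journal of the Royal Statistical Society, Series B} 30 (1968)
499--510.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process},
Cambridge University Press, 2017.

\bibitem{S} J. M. Steele, Subadditive Euclidean functionals and nonlinear growth
in geometric probability, \emph{The Annals of Probability} 9 (1981) 365--376.

\end{thebibliography}
\end{document}
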